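\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Rad}{\mathrm{Rad}}

\title{A one-step sieve for primitive values\\ of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $Q$ be a quadratic polynomial over $\Fq$ with non-zero discriminant. We give a short proof, checkable by hand, that $Q$ takes a primitive value at a primitive root whenever $q>2.5\times10^7$. It rests on one inequality, which replaces three criteria of Booker, Cohen, Sutherland and Trudgian. We do not reach their full range $q>211$: that needs a finite computation, which we have not performed. We also show that, because of an algebraic slip, the computation reported in the arXiv version of their paper omits some of the cases required.
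\end{abstract}

\section{Introduction}
Let $\Fq$ be the field with $q$ elements and let $P$ be its set of primitive roots. Consider a polynomial
\begin{equation}\label{quad}
Q(x)=ax^2+bx+c,\qquad a,b,c\in\Fq,\quad a\neq0,\quad b^2-4ac\neq0.
\end{equation}
Must $Q$ map some element of $P$ into $P$? Call $q$ \emph{good} if this is so for every $Q$ as in (\ref{quad}).

The early history is recounted in \cite[\S1]{BCST}. For $q$ odd and $c\ne0$, Han obtained a positive answer when $q>2^{66}$, and Chou et al.\ when $q>2^{62}$. The latter also examined odd $q\le457$ numerically. Cohen \cite{Cohen1993} then showed that every $q>10^9$ is good. The main theorem of Booker, Cohen, Sutherland and Trudgian reads as follows.

\begin{thmA}[stated as Theorem 1 in \cite{BCST}]
Every prime power $q$ is good, apart from those in
\begin{equation}\label{exceptions}
\begin{split}
\{&2,3,4,5,7,9,11,13,16,19,23,25,29,31,37,\\
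&41,43,49,61,67,71,73,79,121,127,151,211\}.
\end{split}
\end{equation}
\end{thmA}

Their argument passes through a basic criterion, a prime sieve and a modified prime sieve. A computer enumeration then produces $1453$ values of $q$, the largest being $18{,}888{,}871$, and these are tested by two algorithms. Later Cohen, Sharma and Sharma \cite[\S4]{CSS}, working with rational functions of degree two, showed independently that $q$ is good if $q>5.86\times10^7$. They lowered this bound to $33{,}093{,}061$ by machine.

We prove the following without a computer. As usual, $\omega(m)$ counts the distinct primes dividing $m$.

\begin{thm}\label{main}
Every prime power $q>2.5\times10^7$ is good. Moreover, $q$ is good if $\omega(q-1)\ge9$, or if $1\le\omega(q-1)\le8$ and $\sqrt q$ is at least the corresponding entry in the last column of Table~$\ref{bounds}$.
\end{thm}

\emph{This falls short of Theorem A.} We simplify each theoretical step of \cite{BCST}, but we do not settle the finitely many $q$ that survive the sieve. Nor can we finish by quoting the computation in \cite{BCST}. Its list of $1453$ values was drawn up using a sieve inequality with an incorrect coefficient, and it leaves out values, such as $q=6481$, that the corrected inequality does not eliminate.\footnote{All references to \cite{BCST} are to the arXiv text, which we have not compared with the journal version. We have no reason to think that Theorem A is false.}

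The prime sieve that we use is due to Cohen and his collaborators \cite{CH,COT}. The idea of treating large primes separately comes from the modified prime sieve \cite{Bailey,BCST,BP}. Our simplification lies in two small changes. We give the principal character the value $1$ at $0$, which rids the character sums of all secondary terms. We then dispose of the zeros of $xQ(x)$ and of the large primes together, using only the fact that $Q$ is at most two-to-one.

The paper is arranged as follows. In \S\ref{chars} we record the character sums that we need, and in \S\ref{sieve} we prove the sieve inequality. We deduce Theorem~\ref{main} in \S\ref{apply}. In \S\ref{comp} we describe what separates Theorem~\ref{main} from Theorem A, and give one test that applies to every remaining $q$, odd or even.

\section{A small company of character sums}\label{chars}
Write $\theta(m)=\phi(m)/m$, and let $\Rad(m)$ be the largest square-free divisor of $m$. We extend the multiplicative characters of $\Fq$ to $0$ by putting $\chi_1(0)=1$ for the principal character $\chi_1$, and $\chi(0)=0$ for all others. Fix $Q$ as in (\ref{quad}), and set
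\[
S(\chi,\psi)=\sum_{x\in\Fq}\chi(x)\psi(Q(x)).
\]

Our one external tool is Weil's bound \cite[Thm 5.41]{Lidl}. Let $\xi$ be a character of order $m>1$. Let $F\in\Fq[x]$ be monic, of positive degree and not an $m$th power, with $r$ distinct roots in its splitting field. Then $|\sum_{x\in\Fq}\xi(\alpha F(x))|\le(r-1)\sqrt q$ for every $\alpha\in\Fq$.

\begin{lem}\label{weil}
If $\chi$ and $\psi$ are non-principal, then
\[
S(\chi_1,\chi_1)=q,\qquad S(\chi,\chi_1)=0,\qquad
|S(\chi_1,\psi)|\le\sqrt q,\qquad |S(\chi,\psi)|\le2\sqrt q.
\]
\end{lem}
\begin{proof}
The first two statements follow from orthogonality. For the others, let $\xi$ have order $q-1$. When $0\le i<q-1$ and $0<j<q-1$ we have
\[
S(\xi^i,\xi^j)=\sum_{x\in\Fq}\xi(a^jF(x)),\qquad F(x)=x^i(Q(x)/a)^j.
\]
The two roots of $Q$ are distinct, so one of them is non-zero. This root has multiplicity $j$ in $F$, so $F$ is not a $(q-1)$th power. Weil's bound now applies, with $r=2$ if $i=0$ and $r\le3$ otherwise.
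\end{proof}

For a square-free divisor $d$ of $q-1$, let $A_d$ be the average of the $\phi(d)$ characters of order $d$. Then $A_d=\prod_{p\mid d}A_p$ on the whole of $\Fq$. For a prime $p\mid q-1$ put
\[
z_p=\frac1p\sum_{\chi^p=\chi_1}\chi=\frac1p+\theta(p)A_p .
\]
This function equals $1$ at the non-zero $p$th powers, $1/p$ at $0$, and $0$ elsewhere. For square-free $k\mid q-1$ define
\begin{equation}\label{fk}
f_k=\prod_{p\mid k}(1-z_p)=\theta(k)\prod_{p\mid k}(1-A_p)=\theta(k)\sum_{d\mid k}\mu(d)A_d .
\end{equation}
Away from $0$ this is the classical formula for the indicator of the $k$-free elements. If $1_P$ is the indicator of $P$, then (\ref{fk}) gives
\begin{equation}\label{props}
1_P\le f_k\le1,\qquad \sum_{x\in\Fq}f_k(x)=\theta(k)q .
\end{equation}

\section{Sieving in one step}\label{sieve}
Let $N$ be the number of $g\in P$ with $Q(g)\in P$.

\begin{thm}\label{criterion}
Let $k=ep_1\cdots p_s$ be a square-free divisor of $q-1$, where $s\ge0$ and the $p_i$ are primes. Suppose that $\delta=1-2\sum_{i=1}^sp_i^{-1}$ is positive. Put $W=2^{\omega(e)}$ and
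\begin{equation}\label{B}
B=(2W-1)(W-1)+\frac{2s-1+\delta}{2\delta}\,W(4W-3).
\end{equation}
Then
\begin{equation}\label{lower}
N\ge\delta\,\theta(e)^2\bigl(q-B\sqrt q\bigr)-3\bigl(\theta(k)q-\phi(q-1)\bigr).
\end{equation}
In particular, if $k=\Rad(q-1)$ and $e>1$, then $q$ is good provided that
\begin{equation}\label{simple}
\sqrt q\ge B+2.
\end{equation}
\end{thm}

\begin{proof}
Put $h=f_k-1_P$. By (\ref{props}), $h$ is non-negative, its sum over $\Fq$ is $\theta(k)q-\phi(q-1)$, and
\[
f_k(x)f_k(y)-1_P(x)1_P(y)=h(x)f_k(y)+1_P(x)h(y)\le h(x)+h(y).
\]
Take $y=Q(x)$ and sum over $x\in\Fq$. Since $Q$ takes no value more than twice,
\begin{equation}\label{count}
N\ge M-3\bigl(\theta(k)q-\phi(q-1)\bigr),\qquad\text{where } M=\sum_{x\in\Fq}f_k(x)f_k(Q(x)).
\end{equation}

Next apply the inequality $\prod(1-t_j)\ge1-\sum t_j$, valid for $t_j\in[0,1]$, to the $2s$ numbers $z_{p_i}(x)$, $z_{p_i}(y)$. This gives
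\[
f_k(x)f_k(y)\ge f_e(x)f_e(y)\Bigl\{\delta-\sum_{i=1}^s\theta(p_i)\bigl(A_{p_i}(x)+A_{p_i}(y)\bigr)\Bigr\}.
\]
Write $T(d,d')=\sum_xA_d(x)A_{d'}(Q(x))$. Expanding $f_e$ by (\ref{fk}), we find that
\[
M\ge\theta(e)^2\sum_{d\mid e}\sum_{d'\mid e}\mu(d)\mu(d')
\Bigl\{\delta\,T(d,d')-\sum_{i=1}^s\theta(p_i)\bigl(T(p_id,d')+T(d,p_id')\bigr)\Bigr\}.
\]
Each $T(d,d')$ is an average of sums $S(\chi,\psi)$ with $\chi$ of order $d$ and $\psi$ of order $d'$. As $d$ and $d'$ run over the $W$ divisors of $e$, Lemma~\ref{weil} therefore gives $T(1,1)=q$ and
\begin{align*}
\sum_{(d,d')\ne(1,1)}|T(d,d')|&\le(2W-1)(W-1)\sqrt q,\\
\sum_{d,d'}|T(p_id,d')|&\le2W(W-1)\sqrt q,\\
\sum_{d,d'}|T(d,p_id')|&\le(2W-1)W\sqrt q.
\end{align*}
The last two bounds add up to $W(4W-3)\sqrt q$, and $\sum_i\theta(p_i)=(2s-1+\delta)/2$. Hence $M\ge\delta\theta(e)^2(q-B\sqrt q)$, and (\ref{lower}) follows from (\ref{count}).

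Finally, let $k=\Rad(q-1)$ and $e>1$. Then $\theta(k)q-\phi(q-1)=\theta(k)\le\theta(e)$, so $N>0$ as soon as
\[
\delta\,\theta(e)\sqrt q\,(\sqrt q-B)>3.
\]
We have $\theta(e)\ge1/W$. Since $W\ge2$ we also have $\delta B\ge3W/2$, from the first term of (\ref{B}) if $s=0$ and from the second if $s\ge1$. Thus (\ref{simple}) suffices.
\end{proof}

The case $e=k=\Rad(q-1)$ takes the place of the basic criterion of \cite{BCST}, and the case $k=\Rad(q-1)$ that of the prime sieve. Omitting large primes from $k$ takes the place of the modified prime sieve, and costs no character sums. For example, let $q=6l+1$ with $l>3$ prime, and take $e=k=6$. Then (\ref{lower}) reads $N\ge(q-21\sqrt q)/9-7$, which is positive for $q\ge576$.

\section{Putting the sieve to work}\label{apply}
We now prove Theorem~\ref{main}. Write $\omega=\omega(q-1)$. Throughout we take $k=\Rad(q-1)$ and let $p_1<\dots<p_s$ be the $s$ largest primes dividing $q-1$, so that $W=2^{\omega-s}$. For fixed $\omega$ and $s$, the value of $\delta$ is least, and hence that of $B$ is greatest, when $k$ is the product of the first $\omega$ primes.

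Suppose first that $\omega\ge9$, and take $s=5$. Then
$\delta\ge1-2(\frac1{11}+\frac1{13}+\frac1{17}+\frac1{19}+\frac1{23})>0.35$, so
\[
B+2<2W^2\Bigl(2+\frac9\delta\Bigr)<56W^2.
\]
The first nine primes have product $223{,}092{,}870$, and every later prime exceeds $16$. Therefore
\[
q>223{,}092{,}870\cdot16^{\omega-9}>205{,}520{,}896\cdot16^{\omega-9}=(56W^2)^2,
\]
and (\ref{simple}) holds.

For $1\le\omega\le8$ we choose $s$ as in Table~\ref{bounds}. Each row is a direct evaluation of (\ref{B}), and the second sentence of Theorem~\ref{main} follows.

\begin{table}[ht]
\caption{Sufficient lower bounds for $\sqrt q$}
\label{bounds}
\centering
\begin{tabular}{cccccc}
\hline\hline
$\omega(q-1)$ & $s$ & $W$ & $\delta\ge$ & $B\le$ & $q$ is good if $\sqrt q\ge$\\
\hline
$8$ & $5$ & $8$ & $50345/323323$ & $6925.8$ & $6928$\\
$7$ & $4$ & $8$ & $4441/17017$ & $3332.5$ & $3335$\\
$6$ & $3$ & $8$ & $379/1001$ & $1752.9$ & $1755$\\
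$5$ & $2$ & $8$ & $41/77$ & $874.6$ & $877$\\
$4$ & $2$ & $4$ & $11/35$ & $295.2$ & $298$\\
$3$ & $1$ & $4$ & $3/5$ & $90.4$ & $93$\\
$2$ & $0$ & $4$ & $1$ & $21$ & $23$\\
$1$ & $0$ & $2$ & $1$ & $3$ & $5$\\
\hline\hline
\end{tabular}
\end{table}

For the first sentence, suppose that $\sqrt q>5000$ and that $q$ is not good. By the above, $\omega=8$. With $s=5$ the failure of (\ref{simple}) means that
\begin{equation}\label{eight}
5000<\sqrt q<223+\frac{1044}{\delta}.
\end{equation}
Hence $\delta<0.2186$, that is, $\sum p_i^{-1}>0.3907$. Now $p_1\ge7$ and
$\frac17+\frac1{11}+\frac1{17}+\frac1{19}+\frac1{23}<0.389$, so $(p_1,p_2,p_3)=(7,11,13)$. It follows that $k=30030\,p_4p_5$ and $p_4^{-1}+p_5^{-1}>0.08$. Thus either $p_4=17$ and $p_5\le47$, or $p_4=19$ and $p_5\le31$. In both cases $k<2.4\times10^7$, so $q=jk+1$ with $j\ge2$.

If $(p_4,p_5)$ is not one of the four pairs displayed below, then $p_4p_5\ge17\cdot31$ and $\delta>0.196$. In that event $\sqrt q>\sqrt{2k}>5600$, whereas (\ref{eight}) gives $\sqrt q<5550$. For the four pairs, (\ref{eight}) leaves five integers:
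\[
\begin{array}{ccccl}
(p_4,p_5)&\delta>&\sqrt q<&j&\quad jk+1\\ \hline
(17,19)&0.1557&6929&3&29099071=23\cdot1265177\\
&&&4&38798761=103\cdot376687\\
(17,23)&0.174&6223&3&35225191=41\cdot859151\\
(19,23)&0.186&5836&2&26246221=167\cdot157163\\
(17,29)&0.192&5661&2&29609581=19^2\cdot82021
\end{array}
\]
In each line the two factors are coprime, so none of these integers is a prime power. This contradiction proves Theorem~\ref{main}. \qed

\section{What is left for computation}\label{comp}
\subsection{The list of cases in \cite{BCST}}\label{slip}
The two bounds in \cite[Lemma 4]{BCST} add up to
\[
\theta(l)\theta(e)^2\bigl\{(4W^2-3W)\sqrt q+3W\bigr\},
\]
in agreement with our coefficient $W(4W-3)$. In the proof of \cite[Theorem 3]{BCST}, however, this sum is entered with $4W^2-6W$ in place of $4W^2-3W$. In other words, the factor $2W(W-\frac32)$ attached there to the sieving primes should be $2W(W-\frac34)$. The same factor is carried into \cite[Theorem 4]{BCST}.

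As printed, \cite[Theorem 3]{BCST} is false. For $q=4$ and $e=1$ its hypothesis reads $4>\frac14$, yet $x^2+x+1$ vanishes at both primitive roots of $\F_4$.

The slip affects the list of values that were tested. Take the prime $q=6481=2^4\cdot3^4\cdot5+1$, for which $\sqrt q<81$. With $e=6$ the printed criterion asks only that $\sqrt q$ exceed about $74.7$. The corrected one needs $\sqrt q>B>90$, and no other choice of $e$ does better. This $q$ is absent from the list: by \cite[Table 1]{BCST}, the largest member with $\omega(q-1)=3$ is $4861$. The prime $163$ is absent for the same reason, the largest member with $\omega(q-1)=2$ being $109$. None of this casts doubt on the values that were tested.

\subsection{A limit to the method}
No rearrangement of the sieve can prove Theorem A from the facts about $Q$ used in \S\ref{sieve}. Let $q\equiv1\pmod6$ with $q\le324$; examples outside (\ref{exceptions}) are $163$ and $223$. Put
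\[
\eta=\tfrac13(2A_6-A_2-2A_3),\qquad m(x,y)=\frac{1-\eta(x)\eta(y)}q .
\]
The function $\eta$ has sum zero, takes its values in $\{1,0,-\frac13,-1\}$, and equals $1$ on $P$. Hence $m\ge0$, all row and column sums of $m$ equal $1$, and $m$ vanishes on $P\times P$.

Also $|\sum_x\eta(x)\chi(x)|\le(q-1)/3$ for every $\chi$. So $\sum_{x,y}m(x,y)\chi(x)\psi(y)$ equals $q$ if both characters are principal and $0$ if just one is. Otherwise its modulus is less than $q/9\le2\sqrt q$. The weight $m$ thus satisfies every estimate that we used for the graph of $Q$, but gives no mass to $P\times P$.

\subsection{One test for all remaining $q$}
We close by shortening the test in \cite[Lemma 5]{BCST}. The idea of splitting the residues modulo $p$ into halves is taken from there. The form below also covers even $q$.

Fix a primitive root $\gamma$ and a divisor $e$ of $\Rad(q-1)$, with $e$ even if $q$ is odd. For each prime $p\mid q-1$ choose a set $I_p\subset\Z/p\Z$ as follows. If $p\mid e$, it is the complement of a single residue. If $p\nmid e$, it is one of the two sets $\pm\{1,\dots,\frac{p-1}2\}$. Let $\mathcal C_e$ be the family of all sets
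\[
\{\gamma^j: j\bmod p\in I_p\text{ for every }p\mid q-1\}
\]
that arise from such choices.

\begin{lem}\label{test}
Suppose that, for all $C,C'\in\mathcal C_e$, $t\in\{0,1\}$ and $w\in\Fq$ with $t^2\ne4w$, there is some $u\in C$ with $u^2+tu+w\in C'$. Then $q$ is good. When $e=\Rad(q-1)$ the converse also holds.
\end{lem}
\begin{proof}
Every dilate $\gamma^iP$ contains a member of $\mathcal C_e$: choose each $I_p$ so as to omit $i\bmod p$. Given $Q$, put $\lambda=a/b$ and $t=1$ if $b\ne0$, and put $\lambda=1$ and $t=0$ otherwise. With $\nu=\lambda^2/a$ and $w=\nu c$ we have
\[
\nu Q(x)=(\lambda x)^2+t\lambda x+w,\qquad t^2-4w=\lambda^2(b^2-4ac)/a^2\ne0 .
\]
Apply the hypothesis with $C\subseteq\lambda P$ and $C'\subseteq\nu P$. Then $g=u/\lambda$ and $Q(g)$ both lie in $P$.

If $e=\Rad(q-1)$, then $\mathcal C_e$ consists of the dilates of $P$. For $C=\lambda P$ and $C'=\nu P$, the converse follows on applying the goodness of $q$ to $\nu^{-1}\{(\lambda x)^2+t\lambda x+w\}$.
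\end{proof}

To complete a proof of Theorem A, it would be enough to run this test successfully on each prime power $q\le2.5\times10^7$ outside (\ref{exceptions}) for which no choice of $e$ and $k$ makes the right side of (\ref{lower}) positive. We have not done so.

\end{document}
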